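\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\Hp}{{\mathcal H}_p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Asymptotic sharpness of the Welch bound]
{Hecke symmetries and the asymptotic sharpness of the Welch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how nearly orthogonal $n$ unit vectors in dimension $d$ can be.
The classical lower bound for their largest inner product is due to
Welch. We show that over the complex numbers it is asymptotically
sharp throughout the range $n-d\to\infty$, $n\leq d^2+d$, and that the
same holds over the reals for $n\leq \frac12 d^{3/2}$. In particular
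it is asymptotically sharp for every fixed ratio $n/d>1$.

At the top of the range we prove more. In every dimension there are
$d+1$ orthonormal bases which are mutually unbiased up to a factor
$1+O(d^{-1/5})$, and an informationally complete measurement with
$d^2$ outcomes which is symmetric to the same accuracy. These two constructions
use the dilation symmetry and the character sum estimates with
which Kurlberg and Rudnick analyzed eigenfunctions of quantized cat
maps.
\end{abstract}

\maketitle

\section{Introduction}

The problem of packing lines in Euclidean space arises in geometry,
in signal design and in quantum measurement theory \cite{CHS,SH,Z}.
For $K=\R$ or $\C$ and $n>d$, set
$$
\mu_K(d,n)=\min\ \max_{i\neq j}|\ip{v_i}{v_j}|\;,
$$
the minimum being over unit vectors $v_1,\dots,v_n\in K^d$. Welch
\cite{We} proved that
\begin{equation}\label{welch}
\mu_K(d,n)\geq W(d,n):=\sqrt{\frac{n-d}{d(n-1)}}\;.
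\end{equation}
Equality requires an equiangular tight frame, and such frames are
known only for special parameters \cite{FM}. Our aim is to show that
\eqref{welch} nevertheless gives the correct asymptotics, with no
arithmetic condition on $d$ or $n$.

One ingredient comes from the work of Kurlberg and Rudnick \cite{KR} on
the quantized cat map. At a split prime $p$ its symmetries, the Hecke
operators, are conjugate to the dilations by $\F_p^*$. On decomposing
under this group one is left with character sums in one variable. The
Riemann hypothesis for curves and the work of Katz then show that the
eigenfunctions are uniformly bounded and statistically independent.
We use boundedness to pass from prime dimensions to all dimensions.
A similar but simpler independence, the classical one for shifts of a
character, appears in reaching every ratio $n/d$. The
facts we need are collected in Section~\ref{background}.

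We now state the results.

\subsection{Packings of lines}

\begin{thm}\label{thm:complex}
For every $\epsilon>0$ there is $k_0$ such that
$$
W(d,n)\leq \mu_\C(d,n)\leq(1+\epsilon)W(d,n)
$$
for all $d$ and $n$ with $d+k_0\leq n\leq d^2+d$.
\end{thm}

Neither restriction on $n$ can be dropped. The ratio $\mu_\C/W$ stays
away from $1$ if $n-d\geq2$ is fixed and $d\to\infty$, by the bound of
Bukh and Cox \cite{BC}. It also stays away from $1$ if $n\geq(1+c)d^2$
with $c>0$ fixed, by Levenshtein's bound \cite{Le}.

\begin{thm}\label{thm:real}
For every $\epsilon>0$ there is $k_0$ such that
$$
W(d,n)\leq \mu_\R(d,n)\leq(1+\epsilon)W(d,n)
$$
for all $d$ and $n$ with $d+k_0\leq n\leq \frac12d^{3/2}$.
\end{thm}

The heart of both theorems is the case $n/d\to\lambda\in(1,\infty)$,
where they say that
$$
\mu_\R(d,n)\sim\mu_\C(d,n)\sim\sqrt{\frac{1-1/\lambda}{d}}\;.
$$

\subsection{Unbiased bases}
Two orthonormal bases of $\C^d$ are {\em unbiased} if all inner
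products between them have modulus $d^{-1/2}$. At most $d+1$ bases can
be pairwise unbiased, and complete sets of $d+1$ are known only when
$d$ is a prime power \cite{WF}. We show that the problem has an
asymptotic solution in all dimensions.

\begin{thm}\label{thm:bases}
For every $d\geq2$ there are $d+1$ orthonormal bases of $\C^d$ such
that any two vectors $v,v'$ from different bases satisfy
$$
|\ip v{v'}|=d^{-1/2}\left(1+O(d^{-1/5})\right),
$$
with an absolute implied constant. The bases may be taken to be images
of two of them under powers of a single unitary operator.
\end{thm}

Zauner's conjecture \cite{Z} predicts $d^2$ equiangular lines in
$\C^d$, that is, a symmetric informationally complete measurement.
Theorem~\ref{thm:bases} implies an asymptotic form of this statement.

\begin{thm}\label{thm:sic}
For every $d\geq 2$ there are $g_1,\dots,g_{d^2}\in\C^d$ such that
\begin{enumerate}
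\item $\sum_i g_ig_i^*=dI$, and the $g_ig_i^*$ form a basis of the
Hermitian matrices;
\item $\|g_i\|^2=1+O(d^{-1/2})$ for all $i$;
\item $|\ip{g_i}{g_j}|=d^{-1/2}(1+O(d^{-1/5}))$ for all $i\neq j$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier constructions}
Many families of vectors are known to meet \eqref{welch} exactly or
asymptotically, see \cite{FM,HDY} and the references there. In those
known to us, $n/d$ tends to $1$, to $\infty$, or to a number of the
form $m$ or $m/(m-1)$ with $m$ an integer. The last two limits are
attained by the Steiner frames \cite{GS,FMT} and their complements. We
know of no earlier proof of sharpness at, say, $n/d\to5/2$. Bukh and
Cox \cite{BC} treat the case where $n-d$ is small compared with $d$.
For $n/d\to\infty$ and $n\leq(1-c)d^2$, Theorem~\ref{thm:complex}
follows at once from unbiased bases in a slightly smaller prime
dimension.

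Approximately unbiased bases and approximately symmetric measurements
were introduced by Klappenecker, R\"otteler, Shparlinski and Winterhof
\cite{KRSW}. Their sharp constructions require special dimensions. For
general $d$ they found $d+1$ bases with inner products $O(d^{-1/3})$.
Shparlinski and Winterhof \cite{SW} improved this to
$O(\sqrt{\log d/d})$, and to $O(d^{-1/2})$ under a hypothesis on gaps
between primes. Block designs give the constant $1+o(1)$ in many
dimensions, but only for about $\sqrt d$ bases \cite{KM}.
Theorem~\ref{thm:bases} gives the optimal constant for $d+1$ bases in
every dimension, together with a matching lower bound. Some error term
must be allowed, according to a recent computer-assisted proof that
$\C^6$ has at most three unbiased bases \cite{OA}.

Several devices below are borrowed. Spreading a sparse matrix by
Hadamard matrices placed at the points of a design is the idea of
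\cite{GS,FMT}. The use of cyclotomic classes to pack copies of a graph
is due to Wilson \cite{Wi}. The repetition of vectors in
Section~\ref{sec:conclusion} follows \cite{BC}, and
Lemma~\ref{l:remove} is a form of the Schur complement argument of
Jaming and Matolcsi \cite{JM}. As far as we know, the equalizing step
of Lemma~\ref{l:equalize} and the removal of Hecke eigenspaces in
Section~\ref{sec:bases} are new.

We do not prove the existence of exact unbiased bases or equiangular
lines in any new dimension. The real problem for general $d$ and
$\frac12d^{3/2}<n\leq \frac12d^2$ is also not settled here. The
construction for fixed $n/d$ is deterministic, while
Theorems~\ref{thm:bases} and~\ref{thm:sic} involve random choices.

\section{Background}\label{background}

Inner products are linear in the first variable, and $\|\cdot\|$
denotes the Euclidean norm of a vector or the operator norm of a
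matrix.

\subsection{Gram matrices}
We have $\mu_K(d,n)\leq\nu$ if and only if there is a positive
semidefinite $n\times n$ matrix over $K$ of rank at most $d$, with unit
diagonal and with off-diagonal entries of modulus at most $\nu$. The
function $\mu_K(d,n)$ is nondecreasing in $n$ and nonincreasing in $d$,
and $\mu_\C\leq\mu_\R$. By a {\em projection} we always mean an
orthogonal projection.

\subsection{Hadamard matrices}\label{hadamard}
Call $h$ a {\em Hadamard order} if there is a real orthogonal
$h\times h$ matrix with all entries $\pm h^{-1/2}$; we call such a
matrix a Hadamard matrix. Powers of $2$ are Hadamard orders, and so are
products of Hadamard orders. By Paley's construction, so is $q+1$ for
each prime $q\equiv3\bmod4$. The prime number theorem for progressions
therefore shows that the least Hadamard order $\geq x$ is $(1+o(1))x$
as $x\to\infty$.

\subsection{Hecke eigenfunctions}\label{hecke}
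Let $p\geq5$ be prime, let $\Hp$ be the space of functions on $\F_p$
with $\ip fg=\sum_xf(x)\overline{g(x)}$, and put $e_p(x)=e^{2\pi ix/p}$.
For $a\in\F_p^*$, the functions
$$
u_{a,b}(x)=p^{-1/2}e_p(ax^2+bx),\qquad b\in\F_p,
$$
form an orthonormal basis $\BB_a$. Evaluating a Gauss sum gives
\begin{equation}\label{gauss}
|\ip u{u'}|=p^{-1/2},\qquad u\in\BB_a,\ u'\in\BB_{a'},\ a\neq a'.
\end{equation}

Up to sign, the Hecke operators of the diagonal torus are the dilations
$(D_tf)(x)=f(tx)$, $t\in\F_p^*$, see \cite[Section 4]{KR}. They permute
our bases, since $D_tu_{a,b}=u_{at^2,bt}$. Their joint eigenfunctions
include the delta function at $0$ and the functions $(p-1)^{-1/2}\chi$,
where $\chi$ runs over all characters of $\F_p^*$, extended by
$\chi(0)=0$. These $p$ functions form an orthonormal basis
$\psi_1,\dots,\psi_p$ of $\Hp$. The uniform boundedness theorem of
\cite{KR} takes the following form.

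\begin{lem}\label{l:bounded}
For all $a\in\F_p^*$, $u\in\BB_a$ and $i$, we have
$|\ip u{\psi_i}|^2\leq5/p$.
\end{lem}
\begin{proof}
This is clear for the delta function. For a character we have
$$
\Big|\sum_{x\neq0}\overline\chi(x)e_p(ax^2+bx)\Big|\leq2\sqrt p\;.
$$
If $\chi$ is nontrivial this is Weil's bound
\cite[Ch.~II, Theorem 2G]{Sch}, and otherwise the sum is a Gauss sum
with one term missing. Hence $|\ip u{\psi_i}|^2\leq4/(p-1)\leq5/p$.
\end{proof}

\subsection{Large deviations}
If $Z_j$ are independent complex random variables with $|Z_j|\leq b_j$,
then Hoeffding's inequality gives
\begin{equation}\label{hoeffding}
\Prob\Big(\Big|\sum_j(Z_j-\mathbf EZ_j)\Big|>t\Big)
\leq4\exp\Big(-\frac{t^2}{4\sum_jb_j^2}\Big).
\end{equation}
Suppose instead that the $Z_j$ are independent positive semidefinite
$r\times r$ matrices with $\|Z_j\|\leq R$ and
$\|\sum_j\mathbf EZ_j\|\leq R$. Then the matrix Chernoff bound
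\cite[Theorem 1.1]{Tr} gives, for $s\geq e^2$,
\begin{equation}\label{chernoff}
\Prob\Big(\Big\|\sum_jZ_j\Big\|\geq sR\Big)\leq r(e/s)^s\leq re^{-s}\;.
\end{equation}

\section{Proof of Theorems~\ref{thm:complex} and~\ref{thm:real}}

If $P$ is an $n\times n$ projection with constant diagonal $\alpha$,
then its rank is $\alpha n$, and $\operatorname{tr}P^2=\alpha n$ gives
\begin{equation}\label{energy}
\sum_{i\neq j}|P_{ij}|^2=\alpha(1-\alpha)n\;.
\end{equation}
The main step is to spread this sum almost evenly over all the entries.

\begin{prop}\label{p:flat}
Let $\alpha\in(0,1)$ be a dyadic rational and let $\epsilon>0$. For all
sufficiently large $N$ there are an integer $n\in[N,(1+\epsilon)N]$ and
a real $n\times n$ projection $P$ with constant diagonal $\alpha$ such
that
$$
|P_{ij}|\leq(1+\epsilon)\sqrt{\frac{\alpha(1-\alpha)}n},\qquad i\neq j.
$$
\end{prop}

We first construct one projection whose nonzero off-diagonal entries
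have nearly the same modulus. It will be very sparse. We then interlace
many copies of it so as to fill in the zeros.

\subsection{Equalizing the entries}

\begin{lem}\label{l:equalize}
Let $\alpha\in(0,1)$ be a dyadic rational and let $\delta>0$. There are
a Hadamard order $M$, a number $w>0$ and a real $M\times M$ projection
$Q$ with constant diagonal $\alpha$, all of whose nonzero off-diagonal
entries have modulus in $[(1+\delta)^{-2}w,w]$.
\end{lem}
\begin{proof}
Choose a power of two $m\geq4$ with $\alpha m$ an integer. Let $Q^0$ be
the projection onto the span of $\alpha m$ columns of an $m\times m$
Hadamard matrix. It has constant diagonal $\alpha$.

To each subset $S\subset\{1,\dots,m\}$ with one or two elements we
attach a Hadamard matrix $H_S$, whose order $h_S$ will be chosen below.
For $1\leq x\leq m$ define the orthogonal matrix
$$
U_x=\bigotimes_SU_{x,S},\qquad
U_{x,S}=\begin{cases}H_S&\text{if }x\in S,\\
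I_{h_S}&\text{otherwise.}\end{cases}
$$
Let $Q$ be the block matrix with blocks $Q^0_{xy}U_xU_y^T$. It is
obtained from $Q^0\otimes I$ by conjugating with $\bigoplus_xU_x$, so
it is a projection. Its diagonal blocks are $\alpha I$, and its size
$M=m\prod_Sh_S$ is a Hadamard order.

Let $x\neq y$. The factor of $U_xU_y^T$ indexed by $S$ is $H_S$ or
$H_S^T$ if $S$ contains exactly one of $x,y$, and is the identity
otherwise. The product of $h_S$ over the sets of the first kind is
$$
\frac{\Pi_x\Pi_y}{h_{\{x,y\}}^2},\qquad\text{where }
\Pi_x=\prod_{S\ni x}h_S\;.
$$
Hence every nonzero entry in the block $(x,y)$ of $Q$ has modulus
\begin{equation}\label{modulus}
\frac{|Q^0_{xy}|\,h_{\{x,y\}}}{\sqrt{\Pi_x\Pi_y}}\;.
\end{equation}

We now choose the orders, using Section~\ref{hadamard}. Take $A$ large,
and choose $h_{\{x,y\}}$ so that
$|Q^0_{xy}|h_{\{x,y\}}\in[A,(1+\delta)A]$ whenever $Q^0_{xy}\neq0$. For
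the other pairs put $h_{\{x,y\}}=1$. Next take $B$ large in terms of
these choices, and choose each $h_{\{x\}}$ so that
$\Pi_x\in[B,(1+\delta)B]$. This is possible because $h_{\{x\}}$ occurs
in no $\Pi_y$ with $y\neq x$. By \eqref{modulus}, the lemma holds with
$w=(1+\delta)A/B$.
\end{proof}

\subsection{A reduction to character sums}
Fix $Q$ as in Lemma~\ref{l:equalize}. Let $G$ be the graph on
$\{1,\dots,M\}$ in which $i\neq j$ are joined when $Q_{ij}\neq0$, and
let $E$ be its number of edges. By \eqref{energy} we have $E\geq1$ and
\begin{equation}\label{edges}
2Ew^2\leq(1+\delta)^4\alpha(1-\alpha)M\;.
\end{equation}

We want edge-disjoint copies of $G$ which cover nearly all pairs of
points of a prime field. We take them from a single orbit under the
translations and a group of dilations. Disjointness then becomes a
condition on finitely many values of one character.

Let $\ell\equiv2E+1\bmod4E$ be prime, let $\chi$ be a character of
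$\F_\ell^*$ of order $2E$, and let $T=\ker\chi$. The order
$|T|=(\ell-1)/(2E)$ is odd, and so $\chi(-1)=-1$.

\begin{lem}\label{l:label}
If $\ell$ is sufficiently large in terms of $M$, there is an injection
$\phi:\{1,\dots,M\}\to\F_\ell$ such that the $2E$ values
$\chi(\phi(i)-\phi(j))$, where $(i,j)$ runs over the ordered pairs of
adjacent vertices of $G$, are distinct.
\end{lem}
\begin{proof}
Shifts of $\chi$ are statistically independent, in the following sense.
If $c_1,\dots,c_s\in\F_\ell$ are distinct, $s\leq M$, and
$\zeta_1,\dots,\zeta_s$ are roots of unity of order dividing $2E$, then
\begin{equation}\label{independent}
\#\{x\in\F_\ell:\chi(x-c_i)=\zeta_i\text{ for all }i\}
=\frac\ell{(2E)^s}+O_M(\sqrt\ell)\;.
\end{equation}
To see this, detect the $i$-th condition, for $x\neq c_i$, by
$\frac1{2E}\sum_{k=0}^{2E-1}(\overline{\zeta_i}\chi(x-c_i))^k$ and
expand the product. Unless all exponents $k_i$ vanish, the polynomial
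$\prod_i(x-c_i)^{k_i}$ is not a $2E$-th power. The corresponding sum
over $x$ is then $O_M(\sqrt\ell)$ by Weil's bound
\cite[Ch.~II, Theorem 2C$'$]{Sch}.

Let $\zeta=e^{\pi i/E}$, and label the edges of $G$ by
$1,\zeta,\dots,\zeta^{E-1}$. Choose $\phi(1),\phi(2),\dots$ in turn so
that, for each edge $\{i,j\}$ with $j<i$, the value
$\chi(\phi(i)-\phi(j))$ is its label. By \eqref{independent} there are
more than $M$ choices at each step, so $\phi$ can be kept injective.
Since $\chi(-1)=\zeta^E$, the reversed pairs give the values
$\zeta^E,\dots,\zeta^{2E-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:flat}]
Take $Q$ as above, with $(1+\delta)^2<1+\epsilon$. Let $\tau$ be the
least Hadamard order with $2EM\tau^2\geq N$. Let $\ell$ be the least
prime $\equiv2E+1\bmod4E$ exceeding $2E\tau$. As $N\to\infty$,
\begin{equation}\label{sizes}
\ell\sim2E\tau,\qquad n:=\ell\tau M\sim N,
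\end{equation}
and $n\geq N$. Since $|T|\geq\tau$, we may choose a subset
$T'\subset T$ with $\tau$ elements.

Define a matrix $P^0$, indexed by triples
$(y,t,i)\in\F_\ell\times T'\times\{1,\dots,M\}$, by
$$
P^0_{(y,t,i),(y',t',j)}=
\begin{cases}
Q_{ij}&\text{if }t=t'\text{ and }y-y'=t(\phi(i)-\phi(j)),\\
0&\text{otherwise.}
\end{cases}
$$
The substitution $x=y-t\phi(i)$ shows that $P^0$ is a direct sum of
copies of $Q$, one for each $(x,t)\in\F_\ell\times T'$. It is therefore
a projection.

Regard $P^0$ as an array of blocks indexed by $(y,y')$, each of size
$\rho=\tau M$. Since $\phi$ is injective, the diagonal blocks are
$\alpha I$. A nonzero entry in a block with $y\neq y'$ requires $i$ and
$j$ to be adjacent and
$$
\chi(\phi(i)-\phi(j))=\chi(y-y')\;.
$$
By Lemma~\ref{l:label} this determines $(i,j)$, and then $t$ is
determined as well. So each such block has at most one nonzero entry,
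and that entry has modulus at most $w$.

Now $\rho$ is a Hadamard order. Let $H$ be a Hadamard matrix of this
order, and put $P=(I_\ell\otimes H)P^0(I_\ell\otimes H)^T$. The diagonal
blocks of the projection $P$ are still $\alpha I$, and all entries of
its other blocks have modulus at most $w/\rho$. By \eqref{edges} and
$n=\ell\rho$,
$$
\frac{w^2}{\rho^2}\leq(1+\delta)^4\frac{\alpha(1-\alpha)}{2E\tau\rho}
=(1+\delta)^4\,\frac\ell{2E\tau}\cdot\frac{\alpha(1-\alpha)}n\;.
$$
The proposition now follows from \eqref{sizes}.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}
It suffices to show that $\limsup\mu_K/W\leq1$ along any sequence of
pairs $(d,n)$ in the stated range with $n-d\to\infty$. Then also
$d\to\infty$. Passing to a subsequence, we may assume that
$d/n\to\beta\in[0,1]$.

\subsubsection{The case $0<\beta<1$}
Here $W\sim\sqrt{(1-\beta)/(\beta n)}$. Choose a dyadic
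$\alpha\in(0,\beta)$ and $\epsilon>0$ with $(1+\epsilon)\alpha<\beta$.
Apply Proposition~\ref{p:flat} with $N=n$. The matrix $P/\alpha$ has
size at least $n$ and unit diagonal. Its rank is at most
$(1+\epsilon)\alpha n$, which is eventually at most $d$. Hence
$$
\mu_\C(d,n)\leq\mu_\R(d,n)\leq
(1+\epsilon)\sqrt{\frac{1-\alpha}{\alpha n}}\;.
$$
Now let $\alpha\to\beta$ and $\epsilon\to0$.

\subsubsection{The case $\beta=1$}
Put $k=n-d$, so that $k\to\infty$, $k/n\to0$ and $W\sim\sqrt k/n$. Fix
a dyadic $\alpha\in(0,1)$ and $\epsilon>0$. Proposition~\ref{p:flat}
gives a projection $P$ of size $m$, where
$k\leq\alpha m\leq(1+\epsilon)k$. Let $t=\lfloor n/m\rfloor$, so that
$mt\sim n$, and let $J$ be the $t\times t$ matrix of ones. The
eigenvalues of $(P-\alpha I)\otimes J$ are $(1-\alpha)t$, with
multiplicity $\alpha m$, together with $-\alpha t$ and $0$. Thus
$$
\Big(I-\frac{(P-\alpha I)\otimes J}{(1-\alpha)t}\Big)\oplus I_{n-mt}
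$$
is a positive semidefinite $n\times n$ matrix with unit diagonal and
rank $n-\alpha m\leq d$. Its off-diagonal entries have modulus at most
$$
\frac{1+\epsilon}{\sqrt{1-\alpha}}\cdot\frac{\sqrt{\alpha m}}{mt}
\leq(1+o(1))\frac{(1+\epsilon)^{3/2}}{\sqrt{1-\alpha}}\cdot
\frac{\sqrt k}n\;.
$$
Now let $\alpha\to0$ and $\epsilon\to0$.

\subsubsection{The case $\beta=0$}
Here $W\sim d^{-1/2}$. Over $\C$ we take any $n$ of the $d^2+d$ vectors
of Theorem~\ref{thm:bases}, whose proof does not depend on this
section.

Over $\R$ we use a standard construction. Let $q$ be the largest prime
$\equiv3\bmod4$ with $q^2+q+1\leq d$, so that $q\sim\sqrt d$. Consider
real functions on the projective plane over $\F_q$. On each line, place
the $q+1$ rows of a Hadamard matrix of order $q+1$, extended by zero.
This gives $(q+1)(q^2+q+1)\sim d^{3/2}$ unit vectors, which is
eventually more than $n$. Vectors on the same line are orthogonal. Two
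distinct lines meet in one point, so all other inner products have
modulus $1/(q+1)\sim d^{-1/2}$.
\qed

\section{Unbiased bases in every dimension}\label{sec:bases}

In proving Theorem~\ref{thm:bases} we may assume that $d$ is large. Let
$p=d+r$ be the least prime with $r\geq2$. Baker, Harman and Pintz
\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large
$x$, so
\begin{equation}\label{gap}
r\ll p^{0.525}\;.
\end{equation}
We shall remove $r$ Hecke eigenfunctions from $\Hp$. The remaining
space is invariant under the Hecke operators, and the bases $\BB_a$ can
be moved into it with very little distortion.

\subsection{Removing a subspace}

\begin{lem}\label{l:remove}
Let $X,Y:\C^r\to\Hp$ be isometries, and suppose that $\Gamma=X^*Y$ has
norm at most $1/2$. For $u$ orthogonal to the range of $Y$, put
\begin{equation}\label{move}
c=(I+\Gamma)^{-1}X^*u,\qquad v=u-(X+Y)c\;.
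\end{equation}
Then $u\mapsto v$ is a linear isometry into the orthogonal complement
of the range of $X$, and $\|c-X^*u\|\leq2\|\Gamma\|\,\|X^*u\|$.
\end{lem}
\begin{proof}
We have $X^*v=X^*u-(I+\Gamma)c=0$. Since $Y^*u=0$,
$$
\|v\|^2=\|u\|^2-2\operatorname{Re}\ip{(I+\Gamma)c}c
+2\|c\|^2+2\operatorname{Re}\ip{\Gamma c}c=\|u\|^2\;.
$$
Finally $c-X^*u=-\Gamma c$ and $\|c\|\leq2\|X^*u\|$.
\end{proof}

\subsection{Choice of the Hecke eigenfunctions}
Put
$$
\eta=\sqrt{\frac{r\log p}p},\qquad\theta=\frac\eta{\sqrt p}\;.
$$
Fix a primitive root $g$ modulo $p$. For $a\in\{1,g\}$, let
$Y^0_a:\C^r\to\Hp$ be the isometry with columns
$u_{a,1},\dots,u_{a,r}$.

\begin{lem}\label{l:choice}
There is an isometry $X:\C^r\to\Hp$, whose columns are $r$ of the Hecke
eigenfunctions $\psi_i$, such that
\begin{enumerate}
\item $|\ip{X^*u}{X^*u'}|\ll\theta$ whenever $u\in\BB_a$,
$u'\in\BB_{a'}$ and $a\neq a'$;
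\item $\|X^*Y^0_a\|\ll\eta$ for $a\in\{1,g\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L=\lfloor p/r\rfloor\geq p/(2r)$. Divide $\{1,\dots,p\}$ into sets
$I_1,\dots,I_r$ of size $L$ and a remainder $I_0$ of size less than
$r$. Choose $i_j\in I_j$ uniformly and independently, and let $X$ have
columns $\psi_{i_1},\dots,\psi_{i_r}$. Then
$$
\ip{X^*u}{X^*u'}=\sum_{j=1}^r\ip u{\psi_{i_j}}\ip{\psi_{i_j}}{u'}
$$
is a sum of independent terms, each of modulus at most $5/p$ by
Lemma~\ref{l:bounded}. By Parseval's identity its mean is
$$
\frac1L\Big(\ip u{u'}-\sum_{i\in I_0}\ip u{\psi_i}\ip{\psi_i}{u'}\Big)
\ll\frac rp\Big(\frac1{\sqrt p}+\frac rp\Big)\ll\frac{\sqrt r}p\;,
$$
where we used \eqref{gauss} and \eqref{gap}. Since
$\theta=\sqrt{r\log p}/p$, inequality \eqref{hoeffding} shows that (1)
fails for a given pair with probability at most $p^{-5}$, provided the
implied constant is large enough. There are fewer than $p^4$ pairs.

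For (2), write $z_i=(Y^0_a)^*\psi_i$. Then $\|z_i\|^2\leq5r/p$ by
Lemma~\ref{l:bounded}, and $\sum_{i=1}^pz_iz_i^*=I$. We have
$$
\|X^*Y^0_a\|^2=\Big\|\sum_{j=1}^rz_{i_j}z_{i_j}^*\Big\|\;,
$$
and the mean of the sum has norm at most $1/L\leq 5r/p$. By
\eqref{chernoff} with $R=5r/p$ and $s=2\log p$, (2) fails with
probability at most $2/p$. Hence some choice satisfies both (1) and (2).
\end{proof}

Fix such an $X$. Let $P=XX^*$, and let $V$ be the kernel of $P$. This
space has dimension $d$ and is invariant under $D=D_g$.

Every $a\in\F_p^*$ is uniquely of the form $a_0g^{2k}$ with
$a_0\in\{1,g\}$ and $0\leq k<(p-1)/2$. Given signs
$\sigma_1,\dots,\sigma_r$, define
$$
X_a=D^kX,\qquad
Y_a=D^kY^0_{a_0}\operatorname{diag}(\sigma_1,\dots,\sigma_r)\;.
$$
The columns of $X$ are eigenfunctions of $D$, so those of $X_a$ differ
from them only by phases. In particular $X_aX_a^*=P$. The $j$-th column
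of $Y_a$ is $\sigma_js_{a,j}$ with $s_{a,j}\in\BB_a$. Moreover
$\|X_a^*Y_a\|=\|X^*Y^0_{a_0}\|\ll\eta$.

\begin{lem}\label{l:signs}
The signs can be chosen so that $|\ip{Y_aX_a^*u}{u'}|\ll\theta$ whenever
$u\in\BB_a$, $u'\in\BB_{a'}$ and $a\neq a'$.
\end{lem}
\begin{proof}
Let $\xi=X_a^*u$, which does not depend on the signs. The inner product
in question is $\sum_j\sigma_j\xi_j\ip{s_{a,j}}{u'}$. Each term has
modulus at most $\sqrt5/p$, by Lemma~\ref{l:bounded} and \eqref{gauss}.
Take the signs independent and uniform, and apply \eqref{hoeffding} to
each of the fewer than $p^4$ pairs.
\end{proof}

\subsection{Conclusion of the proof}
Exactly $d$ vectors of $\BB_a$ are orthogonal to the range of $Y_a$.
Since $\eta\to0$, Lemma~\ref{l:remove} applies to $X_a$ and $Y_a$, and
it carries these vectors to an orthonormal basis $\BB_a'$ of $V$. Formula
\eqref{move} shows that $\BB'_a=D^k\BB'_{a_0}$. We obtain $p-1\geq d+1$
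bases, and we keep those with $a=1,g,\dots,g^d$.

Let $a\neq a'$. Let $v\in\BB'_a$ arise from $u$ and $c$ as in
\eqref{move}, and put $\xi=X_a^*u$. Define $v',u',c',\xi'$ in the same
way for $a'$. Since $Pv=0$, we have $P(u-Y_ac)=X_ac$ and
$v=(I-P)(u-Y_ac)$. Therefore
\begin{multline}\label{expand}
\ip v{v'}=\ip u{u'}-\ip{X_ac}{X_{a'}c'}\\
-\ip{Y_ac}{u'}-\ip u{Y_{a'}c'}+\ip{Y_ac}{Y_{a'}c'}\;.
\end{multline}
The vectors $\xi$, $\xi'$, $Y_a^*u'$ and $Y_{a'}^*u$ all have norm
$O(\sqrt{r/p})$, by Lemma~\ref{l:bounded} and \eqref{gauss}. Also
$c-\xi$ and $c'-\xi'$ have norm $O(\eta\sqrt{r/p})$, by
Lemma~\ref{l:remove}. We may thus replace $c,c'$ by $\xi,\xi'$ in
\eqref{expand}, at a cost of $O(\eta r/p)=O(\theta r/\sqrt p)$.

After this replacement the second term is
$\ip{Pu}{Pu'}=\ip{X^*u}{X^*u'}$, which is $O(\theta)$ by
Lemma~\ref{l:choice}. The third and fourth terms are $O(\theta)$ by
Lemma~\ref{l:signs}. For the last term, the same lemma gives
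$$
|\ip{Y_a\xi}{Y_{a'}\xi'}|\leq\sum_{j=1}^r|\xi'_j|\,
|\ip{Y_a\xi}{s_{a',j}}|\ll\frac{\theta r}{\sqrt p}\;.
$$
Since $|\ip u{u'}|=p^{-1/2}$ and $\sqrt{d/p}=1+O(r/p)$, we conclude that
$$
\sqrt d\,|\ip v{v'}|
=1+O\left(\sqrt{\frac{r\log p}p}\Big(1+\frac r{\sqrt p}\Big)\right).
$$
By \eqref{gap} the error is $O(d^{-0.2125}\sqrt{\log d})=O(d^{-1/5})$.
This proves Theorem~\ref{thm:bases}.
\qed

\section{Symmetric measurements in every dimension}

We deduce Theorem~\ref{thm:sic} by adding a small common component to
the vectors of each basis, in the spirit of de Caen's construction of
real equiangular lines \cite{dC}.

First we make a remark. The matrices $f_if_i^*$, $1\leq i\leq d^2$, are
linearly independent for a dense set of tuples $(f_i)$ in $\C^d$. Indeed
their determinant, in a fixed basis of the Hermitian matrices, is a real
polynomial in the $f_i$. It is not identically zero, because matrices of
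rank one span. For any such tuple, $\Sigma=\sum_if_if_i^*$ is positive
definite and the vectors
\begin{equation}\label{normalize}
g_i=\sqrt d\,\Sigma^{-1/2}f_i
\end{equation}
satisfy part (1) of the theorem. In particular we may assume that $d$ is
large.

Denote the bases of Theorem~\ref{thm:bases} by $\{v_{a,b}\}_{b\leq d}$,
$1\leq a\leq d$, and $\{w_a\}_{a\leq d}$. For signs $\sigma_{a,b}$, put
$$
f_{a,b}=\sigma_{a,b}v_{a,b}+d^{-1/4}w_a\;.
$$
All the inner products $\ip{v_{a,b}}{w_{a'}}$ are $O(d^{-1/2})$. Hence
$\|f_{a,b}\|^2=1+O(d^{-1/2})$, and for $(a,b)\neq(a',b')$,
\begin{equation}\label{overlaps}
\ip{f_{a,b}}{f_{a',b'}}=O(d^{-3/4})+
\begin{cases}
d^{-1/2}&\text{if }a=a',\\
\pm\ip{v_{a,b}}{v_{a',b'}}&\text{if }a\neq a'.
\end{cases}
\end{equation}
Furthermore
$$
\Sigma=(d+\sqrt d)I+d^{-1/4}(Z+Z^*),\qquad
Z=\sum_{a,b}\sigma_{a,b}v_{a,b}w_a^*\;.
$$

Take the signs independent and uniform. For unit vectors $x,y$ we have
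$\ip{Zx}y=\sum_{a,b}\sigma_{a,b}\ip x{w_a}\ip{v_{a,b}}y$, and the
squared moduli of the terms add up to $1$. By \eqref{hoeffding},
$|\ip{Zx}y|>7\sqrt d$ has probability at most $4e^{-12d}$. The unit
sphere of $\C^d$ has a $\frac14$-net with at most $9^{2d}$ points, and
$\|Z\|$ is at most twice the maximum of $|\ip{Zx}y|$ over pairs from the
net. As $4\cdot9^{4d}e^{-12d}<1$, some choice of signs gives
$\|Z\|\leq14\sqrt d$. For this choice,
\begin{equation}\label{frame}
\Big\|\frac\Sigma{d+\sqrt d}-I\Big\|\ll d^{-3/4}\;.
\end{equation}

Perturb the $f_{a,b}$ so that the matrices $f_{a,b}f_{a,b}^*$ become
independent. We do this by so little that \eqref{overlaps},
\eqref{frame} and the estimate for the norms remain valid. Define
$g_{a,b}$ by \eqref{normalize}. Part (1) holds, and by \eqref{frame},
$$
\ip{g_{a,b}}{g_{a',b'}}=d\,\ip{\Sigma^{-1}f_{a,b}}{f_{a',b'}}
=\frac{\ip{f_{a,b}}{f_{a',b'}}+O(d^{-3/4})}{1+d^{-1/2}}\;.
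$$
This gives part (2). Together with \eqref{overlaps} and
Theorem~\ref{thm:bases}, it also gives part (3).
\qed

\end{document}
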